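\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}\def\EE{\mathbb E}\def\P{\mathbb P}\def\II{\mathbb I}
\def\E{\mathscr E}\def\F{\mathscr F}\def\V{\mathscr V}\def\RR{\mathscr R}
\def\<{\langle}\def\>{\rangle}\def\nn{\nabla}\def\pp{\partial}
\def\d{{\rm d}}\def\e{{\rm e}}\def\vv{\varepsilon}
\def\Ric{{\rm Ric}}\def\Rm{{\rm Rm}}\def\Tor{{\rm Tor}}\def\Scal{{\rm Scal}}
\def\Var{{\rm Var}}\def\Hess{{\rm Hess}}\def\div{{\rm div}\,}\def\Cl{{\rm Cl}}
\def\tn{\tilde\nabla}\def\Dir{\mathsf D}\def\one{\mathbf 1}

\title{\bf Poincar\'e Inequalities on Riemannian Path Spaces without Ricci Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian manifold and let $L=\Delta+Z$. We prove the Poincar\'e inequality for the Ornstein--Uhlenbeck form on the path space of the $L$-diffusion with a constant controlled by the dimension, first derivatives of the metric and the size of $Z$. No bound on $\Ric$ or $\nn Z$ is used, and the derivative cannot be replaced by a H\"older norm. In particular, lower bounds on the Ricci curvature and the injectivity radius give a uniform spectral gap. On every compact manifold with boundary, the inequality fails for the usual Malliavin gradient of the reflecting Brownian motion, and it holds for the closable gradient defined on the double. The proof rests on a Clark--Ocone formula with values in a Clifford algebra, in which the Ricci tensor does not appear.
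\end{abstract}

\section{Introduction}

Let $M$ be a connected complete Riemannian manifold of dimension $d\ge2$, with boundary $\pp M$ which may be empty, and let $L=\Delta+Z$ for a vector field $Z$. Metrics, connections and vector fields are smooth unless stated otherwise. We ask how much control of the curvature is needed for the Poincar\'e inequality on the path space of the diffusion generated by $L$.

For $\pp M=\emptyset$ this inequality is due to Fang \cite{F}, and the log-Sobolev inequality was proved in \cite{AE,Hsu0,CHL}. The constants in \cite{F,Hsu0,CHL}, and their refinements in \cite{FW,CT}, depend on a two-sided bound for $\Ric_Z:=\Ric-\nn Z$. For unbounded curvature, weak or weighted inequalities were obtained in \cite{W1,CW}. Naber \cite{N} (see also \cite{HN}) showed that a two-sided bound is equivalent to a family of path space inequalities with sharp constants. Wang and Wu \cite{WW} gave pointwise versions, and formulated them also for the second fundamental form $\II$ of the boundary. These results suggest that the norm of $\Ric_Z$ governs the spectral gap. We show that in a fixed dimension the gap can be bounded below using one derivative less.

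Let $X_t$ be the (reflecting) $L$-diffusion starting at $x$, and let $U_t$ be its horizontal lift for the Levi-Civita connection $\nn$. Thus
\begin{equation}\label{SDE}
\d X_t=\sqrt2\,U_t\circ\d W_t+Z(X_t)\d t+N(X_t)\d l_t,
\end{equation}
where $W$ is a Brownian motion in $\R^d$ with augmented filtration $(\F_t)$, $N$ is the inward unit normal and $l$ is the boundary local time. Let $\F C_T^\infty$ be the class of functions $F(\gamma)=f(\gamma_{t_1},\dots,\gamma_{t_m})$ with $0<t_1<\dots<t_m\le T$ and $f\in C_0^\infty(M^m)$. We write $F$ for $F(X_{[0,T]})$ and set
\begin{equation}\label{MG}
\dot D_sF=\sum_{t_i>s}U_{t_i}^{-1}\nn_if(X_{t_1},\dots,X_{t_m}),\qquad
\E_T(F)=\EE\int_0^T|\dot D_sF|^2\d s .
\end{equation}
Let $C(T)\in[0,\infty]$ be the least constant such that
$$\Var(F)\le 2C(T)\,\E_T(F),\qquad x\in M,\ F\in\F C^\infty_T .$$
For Brownian motion in $\R^d$ we have $C(T)=1$. Our main result is as follows.

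\begin{thm}\label{T1} Let $\pp M=\emptyset$.
\begin{enumerate}
\item[$(1)$] Assume that $TM$ has a metric connection whose torsion $\Tor'$ and curvature $\Rm'$ satisfy $|\Tor'|+|Z|\le\kappa$ and $|\Rm'|\le\kappa^2$ for some $\kappa>0$. Then the diffusion is non-explosive and, with $c=c(d)$,
$$C(T)\le\exp\big[c(\kappa\sqrt T+\kappa^2T)\big],\qquad T>0 .$$
\item[$(2)$] Let $M$ be compact, $d<p<\infty$ and $p\ge4$. Assume that every point is the center of a chart, defined on the Euclidean ball $B_r$, in which
$$\Lambda^{-1}I\le(g_{ij})\le\Lambda I,\qquad \|\pp g_{ij}\|_{L^p(B_r)}+\|Z\|_{L^p(B_r)}\le\Lambda .$$
Then, with $\alpha=\frac12(1-\frac dp)$ and $c=c(d,p,r,\Lambda)$,
\begin{equation}\label{WP}C(T)\le\exp\big[c(T^\alpha+T)\big],\qquad T>0.\end{equation}
In particular, if $M$ is compact, $Z=0$, $\Ric\ge-K$ and ${\rm inj}(M)\ge i_0>0$, then \eqref{WP} holds for every $\alpha\in(0,\frac12)$ with $c=c(d,\alpha,K,i_0)$.
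\item[$(3)$] On the torus $\mathbb T^d$ there are metrics $g_n$ which converge to a flat metric in $C^\beta$ for all $\beta<1$, and for which, with $Z=0$, $C_{g_n}(T)\to\infty$ for every $T>0$.
\end{enumerate}
\end{thm}

Next, let $M$ be compact with $\pp M\neq\emptyset$, and let $Z=0$. The double $\hat M$ carries a Lipschitz metric, and the projection $\pi:\hat M\to M$ maps its Brownian motion $\hat X$ to the reflecting Brownian motion. We will see in Section 3 that $\hat X$ has a Levi-Civita horizontal lift $\hat U$. Define
$$\hat\E_T(F)=\EE\int_0^T\Big|\sum_{t_i>s}\hat U_{t_i}^{-1}\nn_i(f\circ\pi)(\hat X_{t_1},\dots,\hat X_{t_m})\Big|^2\d s,\qquad F\in\F C_T^\infty .$$
Like $\E_T$, this form contains neither a damping factor nor the local time.

\begin{thm}\label{T2} Let $M$ be compact with $\pp M\ne\emptyset$, let $Z=0$, and fix $x\in M$ and $T>0$.
\begin{enumerate}
\item[$(1)$] There are $F_n\in\F C_T^\infty$ with $\Var(F_n)=1$ and $\E_T(F_n)\to0$. Thus $C(T)=\infty$.
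\item[$(2)$] The form $(\hat\E_T,\F C_T^\infty)$ is closable in $L^2$ of the law of $X_{[0,T]}$. With $c=c(M)$,
$$\Var(F)\le2\exp\big[c(\sqrt T+T)\big]\,\hat\E_T(F),\qquad F\in\F C^\infty_T .$$
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.} (1) In \cite{D,ELL}, connections with torsion are used to define other gradients. Here the auxiliary connection occurs only in the hypothesis, and the gradient is always \eqref{MG}. For instance, Theorem \ref{T1}(1) covers every uniformly elliptic metric on $\R^d$ with bounded first derivatives, and every bounded drift: take the flat connection for which the frame $g^{-1/2}\pp_i$ is parallel.

(2) On $M=[0,1]\times\mathbb T^{d-1}$ we have $\Ric=0$ and $\II=0$. So Theorem \ref{T2}(1) shows that the implication (1) $\Rightarrow$ (5) of \cite[Theorem 1.1]{WW}, as stated in the arXiv version, fails when there is a boundary. The normal projections in Hsu's multiplicative functional \cite{H1} are not controlled by $\II$.

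On the half-line, Wang \cite{W11} discussed the lack of quasi-invariance behind \eqref{MG} (see also \cite{Z}) and used the form $\hat\E_T$ instead. For general $M$ he proved a log-Sobolev inequality for a damped gradient. Theorem \ref{T2}(2) gives a spectral gap for the undamped form.

(3) The order $\sqrt T$ is optimal. Let $x\in\pp M$ and $F=f(\gamma_T)$, where $\nn f(x)$ is a unit vector tangent to $\pp M$ and $f$ is as in \cite[(2.2)]{WW}. Wang's asymptotic formulas quoted there give
$$\frac{\Var(F)}{2\hat\E_T(F)}=1-\frac{4}{3\sqrt\pi}\,\II(\nn f,\nn f)(x)\sqrt T+{\rm o}(\sqrt T).$$
A non-convex boundary therefore rules out ${\rm o}(\sqrt T)$ in Theorem \ref{T2}(2). The same then holds for Theorem \ref{T1}(1), from which that estimate is derived.

(4) Our constants depend on $d$. We do not know whether the log-Sobolev inequality holds under the same assumptions.

\medskip
The Ricci tensor enters the usual Clark--Ocone formula because $\nn$ does not commute with $\Delta$. A Dirac operator commutes with its square, a fact used for derivative formulas by Driver and Thalmaier \cite{DT}. We apply it to the product of $F$ with a spinor holonomy and a scalar curvature weight. For small $T$, the holonomy and the logarithm of the weight are small in martingale BMO. Both can then be removed, by weighted inequalities as in \cite{IK} and a commutator estimate as in \cite{CRW,J}. Theorem \ref{T1} is proved in Section 2 and Theorem \ref{T2} in Section 3.

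\section{Proof of Theorem \ref{T1}}

Let $P_t=\e^{t\Delta}$. Parts (1) and (2) will be deduced from the following statement.

\begin{prp}\label{P} Let $M$ be compact without boundary, let $\nn'$ be a metric connection, and put $b=|\Tor'|+|Z|$. Assume that for some $\kappa>0$ and $\alpha\in(0,\frac12]$,
\begin{equation}\label{H}
|\Rm'|\le\kappa^2,\qquad P_t(b^4)\le t^{-2}(\kappa^2t)^{4\alpha}\quad\text{for }0<t\le\kappa^{-2}.
\end{equation}
Then $C(T)\le\exp[c((\kappa^2T)^\alpha+\kappa^2T)]$ for all $T>0$, with $c=c(d,\alpha)$.
\end{prp}

By scaling we assume $\kappa=1$. Until the proposition is proved, $c$ denotes constants depending only on $d$ and $\alpha$. In the three lemmas below, $(X,U)$ solves \eqref{SDE} \emph{without} the drift $Z$.

We first recall some facts on Clifford bundles, see \cite[Chapter II]{LM}. Let $\Cl=\Cl(\R^d)$, with $w\cdot w=-|w|^2$ for $w\in\R^d$, and with the inner product for which the monomials in the standard basis $(e_i)$ are orthonormal. For a skew endomorphism $E$ put $E^\flat=\frac14\sum_{i,j}\<Ee_i,e_j\>e_ie_j$, so that $[E^\flat,w]=Ew$.

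The one-form $B=\nn'-\nn$ has skew values, and $|B|\le cb$ by the Koszul formula. On the bundle $\Cl(TM)$ define
$$\tn_Y\psi=\nn_Y\psi-\psi\,B_Y^\flat,\qquad \Dir\psi=\sum_ie_i\cdot\tn_{e_i}\psi,$$
where $(e_i)$ also denotes a local orthonormal frame. No spin structure is needed. The connection $\tn$ is metric and satisfies $\tn(Y\cdot\psi)=\nn Y\cdot\psi+Y\cdot\tn\psi$. If $\omega,\omega'$ are the connection forms of $\nn,\nn'$, then $\tn\psi=\d\psi+\omega^\flat\psi-\psi\,\omega'^\flat$. Hence the curvature of $\tn$ is $\psi\mapsto\Rm^\flat\psi-\psi\,\Rm'^\flat$, and the Lichnerowicz formula reads
\begin{equation}\label{LI}
\Dir^2=\tn^*\tn+\tfrac14\Scal+\RR,\qquad \RR\psi=-\frac12\sum_{i,j}e_ie_j\,\psi\,\Rm'(e_i,e_j)^\flat .
\end{equation}
Thus $|\RR|\le c$. The unit section $\one$ satisfies $|\tn\one|+|\Dir\one|\le cb$.

Identify $\Cl(T_xM)$ with $\Cl$ by $U_0$, and let $\tau_t:\Cl\to\Cl(T_{X_t}M)$ be the $\tn$-parallel transport along $X$. It is an isometry, and $\tau_t^{-1}(U_tw\cdot\psi)=w\cdot\tau_t^{-1}\psi$ for $w\in\R^d$. Therefore $\theta_t:=\tau_t^{-1}\one$ satisfies
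\begin{equation}\label{UN}|a\theta_t|=|a|,\qquad a\in\Cl .\end{equation}
Let $\RR_t=\tau_t^{-1}\RR\tau_t$, let $Q_t\in{\rm End}(\Cl)$ solve $Q_t'=-Q_t\RR_t$ with $Q_0=I$, and set
$$A_t=\frac14\int_0^t\Scal(X_s)\d s,\qquad \Theta_t=\e^{-A_t}Q_t\tau_t^{-1},\qquad \Phi=\Theta_T\one=\e^{-A_T}Q_T\theta_T .$$
By \eqref{LI} and It\^o's formula, for a smooth time-dependent section $\psi$,
\begin{equation}\label{ITO}
\d\big(\Theta_t\psi_t(X_t)\big)=\Theta_t(\pp_t-\Dir^2)\psi_t\,\d t+\sqrt2\sum_i\Theta_t\tn_{U_te_i}\psi_t\,\d W_t^i .
\end{equation}
Finally, regarding vectors as left multiplications on $\Cl$, put for $Y\in L^2([0,T];\R^d)$
\begin{equation}\label{VV}
\V_t(Y)=Q_tY_tQ_t^{-1}+\int_t^TQ_s[Y_s,\RR_s]Q_s^{-1}\d s .
\end{equation}
The next lemma is our substitute for the Clark--Ocone formula.

\begin{lem}\label{L1} Let $F\in\F C_T^\infty$ and write $F\Phi=\EE[F\Phi]+\sqrt2\sum_i\int_0^T\eta^i_t\,\d W^i_t$. Then for a.e.\ $t\in[0,T]$,
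\begin{equation}\label{CO}
\sum_iQ_te_iQ_t^{-1}\eta_t^i=\EE\big[\V_t(\dot DF)\Phi+F\,\Theta_T\Dir\one(X_T)\,\big|\,\F_t\big].
\end{equation}
\end{lem}

\begin{proof} We may assume $t_m=T$, and we put $t_0=0$. Set $\psi^m_T(x_1,\dots,x_m;y)=f(x_1,\dots,x_m)\one(y)$. For $k=m-1,\dots,0$, let $\psi^k_t(x_1,\dots,x_k;y)$ solve $\pp_t\psi^k=\Dir_y^2\psi^k$ backwards on $[t_k,t_{k+1}]$, with
$$\psi^k_{t_{k+1}}(x_1,\dots,x_k;y)=\psi^{k+1}_{t_{k+1}}(x_1,\dots,x_k,y;y).$$
Evaluate $\psi_t^k$ at $(X_{t_1},\dots,X_{t_k};X_t)$. By \eqref{ITO}, on $[t_k,t_{k+1}]$ we have $\EE[F\Phi|\F_t]=\Theta_t\psi_t^k$ and $\eta_t^i=\Theta_t\tn_{U_te_i}\psi_t^k$. So the left side of \eqref{CO} equals $\Theta_t\Dir\psi^k_t$. This is again a martingale on $[t_k,t_{k+1}]$, because $\Dir\psi^k$ solves the same equation as $\psi^k$.

Let $a_k=U_{t_k}^{-1}\nn_kf(X_{t_1},\dots,X_{t_m})$. The section $\psi^k$ depends linearly on $f(x_1,\dots,x_k,\cdot)$. Hence $\Theta_{t_k}$, applied to the derivative of $\psi^k_{t_k}$ in the variable $x_k$ along $U_{t_k}e_i$, gives $\EE[\<a_k,e_i\>\Phi|\F_{t_k}]$. Differentiating the terminal condition, we obtain
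$$\Theta_{t_k}\Dir\psi^{k-1}_{t_k}=\Theta_{t_k}\Dir\psi^{k}_{t_k}+\EE\big[Q_{t_k}a_kQ_{t_k}^{-1}\Phi\,\big|\,\F_{t_k}\big],\qquad 1\le k\le m .$$
Since $\Dir\psi^m_T=F\,\Dir\one$, the left side of \eqref{CO} is
$$\EE\Big[\sum_{t_k>t}Q_{t_k}a_kQ_{t_k}^{-1}\Phi+F\,\Theta_T\Dir\one(X_T)\,\Big|\,\F_t\Big].$$
As $(Q_saQ_s^{-1})'=Q_s[a,\RR_s]Q_s^{-1}$, the sum equals $\V_t(\dot DF)\Phi$.
\end{proof}

For a square integrable $\F_T$-measurable $\xi$, define the BMO seminorm by
$$\|\xi\|_*^2=\sup_\sigma\big\|\EE\big[|\xi-\EE[\xi|\F_\sigma]|^2\,\big|\,\F_\sigma\big]\big\|_\infty ,$$
where $\sigma\le T$ runs over stopping times. Let
$$R=\exp\Big[\frac1{\sqrt2}\int_0^T\<U_t^{-1}Z(X_t),\d W_t\>-\frac14\int_0^T|Z|^2(X_t)\d t\Big].$$
By Girsanov's theorem, under $R\,\P$ the pair $(X,U)$ is the $L$-diffusion with its horizontal lift.

\begin{lem}\label{L2} For $T\le1$ we have $\|A_T\|_*+\|\theta_T\|_*+\|\log R\|_*\le cT^\alpha$.
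\end{lem}

\begin{proof} Taking traces in $\Rm'(Y,Y')=\Rm(Y,Y')+(\nn_YB)_{Y'}-(\nn_{Y'}B)_Y+[B_Y,B_{Y'}]$, we find tensors $B_1,B_2,E_1,E_2$ with
\begin{equation}\label{DIV}
\Ric=\div B_1+E_1,\quad \tfrac14\Scal=\div B_2+E_2,\qquad |B_j|\le cb,\quad |E_j|\le c(1+b^2).
\end{equation}
Below $t\le1$, and all estimates are uniform in $x$.

{\bf (a)} \emph{Fisher information.} Let $p=p_t(x,\cdot)=\e^{-h}$ be the heat kernel, and put $I(t)=\int p|\nn h|^2=\int p\,\Delta h$ and $J(t)=\int p|\Hess_h|^2$. Then $I^2\le d\cdot J$, and Bochner's formula gives
$$I'=-2J-2\int p\,\Ric(\nn h,\nn h).$$
The identity $\int p|\nn h|^4=\int p\{|\nn h|^2\Delta h+2\Hess_h(\nn h,\nn h)\}$ implies $\int p|\nn h|^4\le cJ$. By \eqref{DIV}, integration by parts and Young's inequality,
\begin{align*}
\Big|\int p\,\Ric(\nn h,\nn h)\Big|&\le c\int p\big\{b|\nn h|^3+b|\nn h||\Hess_h|+(1+b^2)|\nn h|^2\big\}\\
&\le\tfrac12J+c\big(1+P_t(b^4)(x)\big).
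\end{align*}
Hence $I'\le-I^2/d+ct^{-2}$. For a large constant $c_1$ and any $s>0$, the function $c_1/(t-s)$ is a supersolution on $(s,1]$. Letting $s\downarrow0$ we get
\begin{equation}\label{FI}I(t)\le c/t .\end{equation}
For a vector field $Y$ we have $|P_s(\div Y)(x)|^2\le I(s)P_s|Y|^2(x)$. Also $P_s(b^2)\le s^{2\alpha-1}$ by \eqref{H}. Consequently, if $|Y_s|\le b$ for $s\le t$, then
\begin{equation}\label{KA}
\int_0^t|P_s(\div Y_s)|\,\d s\le ct^\alpha,\qquad \int_0^tP_s(1+b^2)\,\d s\le ct^{2\alpha}.
\end{equation}

{\bf (b)} \emph{Scalar curvature.} Let $u_t(x)=\EE A_t$. By \eqref{DIV} and \eqref{KA}, $|u_t|\le ct^\alpha$. The martingale $A_s+u_{t-s}(X_s)$ shows that $2\int_0^tP_s|\nn u_{t-s}|^2(x)\d s\le\EE A_t^2$. Using the Markov property and \eqref{KA},
\begin{align*}
\EE A_t^2&=2\int_0^tP_s\big\{\div(u_{t-s}B_2)-\<B_2,\nn u_{t-s}\>+E_2u_{t-s}\big\}(x)\,\d s\\
&\le ct^{2\alpha}+ct^\alpha(\EE A_t^2)^{1/2}.
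\end{align*}
Thus $\EE A_t^2\le ct^{2\alpha}$.

{\bf (c)} \emph{Holonomy.} Let $\psi_t=\e^{-t\tn^*\tn}\one$, so that $\psi_t(x)=\EE\theta_t$. Let $\mu(t)$ be the supremum of $\EE|\theta_s-1|^2=2(1-\<\one,\psi_s\>(x))$ over $s\le t$ and $x\in M$. Since $\<\tn\one,\one\>=0$,
$$(\pp_t-\Delta)\big(1-\<\one,\psi_t\>\big)=\div\<\tn\one,\psi_t-\one\>+\<\tn\one,\tn\psi_t\>.$$
We have $|\psi_s-\one|^2\le\mu(t)$ for $s\le t$. The martingale $\tau_s^{-1}\psi_{t-s}(X_s)$ gives $2\int_0^tP_s|\tn\psi_{t-s}|^2\d s\le\mu(t)$. So Duhamel's formula and \eqref{KA} yield $\mu(t)\le ct^\alpha\mu(t)^{1/2}$, that is, $\mu(t)\le ct^{2\alpha}$.

{\bf (d)} By the strong Markov property, (b) and (c) bound $\|A_T\|_*$ and $\|\theta_T\|_*$. By \eqref{KA}, $\EE\int_0^t|Z|^2(X_s)\d s\le ct^{2\alpha}$, and the Markov property bounds the second moment of this integral by $ct^{4\alpha}$. The estimate for $\log R$ follows in the same way.
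\end{proof}

Let $H$ be an $\F_T$-measurable random variable with values in $\Cl\otimes\mathbb C$ and with finite moments of all orders. Write $H=\EE H+N_T$ with $N_t=\sqrt2\sum_i\int_0^t\eta^i_s\d W_s^i$, and define the martingale transform
$$SH=\sqrt2\int_0^T\Big(\sum_ie_i\eta^i_t\Big)\d W_t^1 .$$
It commutes with right multiplication by constants. For real scalar $H$, the martingales ending at $H$ and $SH$ have the same quadratic variation. For a positive random variable $v$, write $\|H\|_v^2=\EE[v|H|^2]$ and $v_t=\EE[v|\F_t]$.

Estimates of the following kind are known \cite{IK,CRW,J}. We include the proof because we need the dependence on $\delta$.

\begin{lem}\label{L3} There is $\delta_0>0$ such that the following hold whenever $\|\log v\|_*\le\delta\le2\delta_0$.
\begin{enumerate}
\item[$(1)$] $\big|\,\|N_T\|_v-\|\<N\>_T^{1/2}\|_v\big|\le c\delta\|N_T\|_v$.
\item[$(2)$] $\|\EE[H|\F_t]\|_v\le(1+c\delta)\|H\|_v$ and $\EE[(v_t/v)^2|\F_t]\le2$.
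\item[$(3)$] $\|SH\|_v\le c\|H\|_v$. If moreover $\delta\le\delta_0$, and $\zeta$ is real and bounded with $\|\zeta\|_*\le\delta$, then $\|\zeta SH-S(\zeta H)\|_v\le c\delta\|H\|_v$.
\end{enumerate}
\end{lem}

\begin{proof} For a stopping time $\sigma$, put $\xi=\log v-\EE[\log v|\F_\sigma]$. The John--Nirenberg inequality \cite[Theorem 2.1]{K} gives $\EE[\e^{|\xi|/(8\delta)}|\F_\sigma]\le2$. By Taylor's formula, $1\le\EE[\e^{s\xi}|\F_\sigma]\le1+c\delta^2$ for $|s|\le4$ and small $\delta$. Hence, for small $\delta_0$,
\begin{equation}\label{A2}\EE[(v/v_\sigma)^s|\F_\sigma]\le1+c\delta^2\le2,\qquad |s|\le4 .\end{equation}
Together with $|\EE[H|\F_t]|^2\le\EE[v^{-1}|\F_t]\,\EE[v|H|^2|\F_t]$, this proves (2).

Let $\EE_v$ be the expectation under $v\P/\EE v$, and write $\d v_t=v_t\d\Gamma_t$. Under the new measure, $\log v_t-\frac12\<\Gamma\>_t$ is a local martingale. Localization, Jensen's inequality and \eqref{A2} give
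$$\EE_v[\<\Gamma\>_T-\<\Gamma\>_\sigma|\F_\sigma]\le2\log\EE[(v/v_\sigma)^2|\F_\sigma]\le c\delta^2 .$$
By H\"older's inequality and \eqref{A2},
$$|N_t|\le\EE_v\big[|N_T|v_t/v\,\big|\F_t\big]\le c\,\EE_v\big[|N_T|^{3/2}\big|\F_t\big]^{2/3}.$$
So Doob's inequality in $L^{4/3}$ implies $\EE_v(N_T^*)^2\le c\,\EE_v|N_T|^2$, where $N_t^*=\sup_{s\le t}|N_s|$. It follows that
$$\EE_v\int_0^T|N_t|^2\d\<\Gamma\>_t\le\EE_v\int_0^T(\<\Gamma\>_T-\<\Gamma\>_t)\,\d(N_t^*)^2\le c\delta^2\,\EE_v|N_T|^2 .$$
By It\^o's formula and the Kunita--Watanabe inequality,
$$\big|\EE_v|N_T|^2-\EE_v\<N\>_T\big|\le2\EE_v\int_0^T|N_t|\,|\d\<N,\Gamma\>_t|\le c\delta\big(\EE_v|N_T|^2\;\EE_v\<N\>_T\big)^{1/2},$$
which proves (1).

The bound for $S$ follows from (1) and (2), since $S$ multiplies the quadratic variation by at most $d$. For complex $z$ with $|z|=\delta_0/(2\delta)$, apply this bound with the weight $v|\e^{z\zeta}|^2$. We get $\|\e^{z\zeta}S(\e^{-z\zeta}H)\|_v\le c\|H\|_v$. The expression inside the norm is entire in $z$, and its derivative at $0$ is $\zeta SH-S(\zeta H)$. Cauchy's estimate completes the proof of (3).
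\end{proof}

\begin{proof}[Proof of Proposition \ref{P}] {\bf (a)} \emph{Short time.} Let $T$ be small, $\delta=T^\alpha\ge T$ and $v=R\,\e^{2A_T}$. By Lemma \ref{L2}, $\|\log v\|_*\le c\delta$. Given $F\in\F C_T^\infty$, subtract a constant from it so that $G:=F\e^{-A_T}$ has $\EE G=0$. Then $\|G\|_v^2=\EE[RF^2]$ is at least the variance of $F$ for the $L$-diffusion. The energy of $F$ for that diffusion is $\E:=\EE[R\int_0^T|\dot D_sF|^2\d s]$.

By Lemma \ref{L3}(1), used twice, and \eqref{UN},
$$\|G\|_v\le(1+c\delta)\|SG\|_v=(1+c\delta)\|(SG)\theta_T\|_v .$$
Expand $\theta_T$ in the $2^d$ monomials and apply Lemmas \ref{L2} and \ref{L3}(3) to each coefficient. This gives $\|(SG)\theta_T-S(G\theta_T)\|_v\le c\delta\|G\|_v$. Moreover, $F\Phi=GQ_T\theta_T$ and $\|Q_t-I\|\le cT$. Therefore
$$\|G\|_v\le(1+c\delta)\|S(F\Phi)\|_v+c\delta\|G\|_v .$$
Let $\eta$ be as in Lemma \ref{L1}. Lemma \ref{L3} gives $\int_0^T\|\eta_t\|_v^2\d t\le c\|G\|_v^2$, and $\|Q_te_iQ_t^{-1}-e_i\|\le cT$. Applying Lemma \ref{L3}(1) to $S(F\Phi)$, we obtain
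\begin{equation}\label{S1}
\|G\|_v\le(1+c\delta)\Big(2\int_0^T\Big\|\sum_iQ_te_iQ_t^{-1}\eta_t^i\Big\|_v^2\d t\Big)^{1/2}+c\delta\|G\|_v .
\end{equation}

We now estimate the two terms in \eqref{CO}. By \eqref{VV},
$$|\V_t(\dot DF)\Phi|\le\e^{-A_T}\Big\{(1+cT)|\dot D_tF|+c\int_t^T|\dot D_sF|\d s\Big\}.$$
So Lemma \ref{L3}(2) gives
$$\int_0^T\big\|\EE[\V_t(\dot DF)\Phi|\F_t]\big\|_v^2\,\d t\le(1+c\delta)\E .$$
Next, $|F\Theta_T\Dir\one(X_T)|\le c|G|b(X_T)$. By H\"older's inequality, Lemma \ref{L3}(2) and \eqref{H},
\begin{align*}
\EE\big[|G|b(X_T)\big|\F_t\big]^2&\le\EE[vG^2|\F_t]\;\EE[v^{-2}|\F_t]^{1/2}\,\big(P_{T-t}(b^4)(X_t)\big)^{1/2}\\
&\le c(T-t)^{2\alpha-1}v_t^{-1}\EE[vG^2|\F_t].
\end{align*}
Multiplying by $v$ and integrating, we see that this term contributes at most $c\delta\|G\|_v$ to \eqref{S1}. Hence $\|G\|_v\le(1+c\delta)\sqrt{2\E}+c\delta\|G\|_v$. Since $\|G\|_v<\infty$, there is $\lambda=\lambda(d,\alpha)>0$ such that
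\begin{equation}\label{ST}C(T)\le1+cT^\alpha\le2,\qquad T\le2\lambda .\end{equation}

{\bf (b)} \emph{Arbitrary time.} From now on $X$ is the $L$-diffusion. For $t_k<t<t_{k+1}$, write $\EE[F|\F_t]=f_t(X_{t_1},\dots,X_{t_k};X_t)$ and $\phi_t=U_t^{-1}\nn_yf_t$, where $y$ is the last variable. Put $\phi_t=0$ for $t>t_m$. Let $a(t)=\EE|\phi_t|^2$ and $q(t)=\EE|\dot D_tF|^2$. Both vanish for $t>T$, and $\Var(F)=2\int_0^Ta(t)\d t$.

For $t\notin\{t_1,\dots,t_m\}$, the cylindrical function $\EE[F|\F_t]$ has gradient
$$\dot D_s\EE[F|\F_t]=\EE[\dot D_sF-\dot D_tF|\F_t]+\phi_t,\qquad s<t .$$
Let $I_j=[j\lambda,(j+1)\lambda]$ and $t\in I_{j+1}$. Conditionally on $\F_{j\lambda}$, apply \eqref{ST} to this function on $[j\lambda,t]$. We get
$$\int_{I_j}a\le6\Big\{\int_{I_j\cup I_{j+1}}q+2\lambda q(t)+2\lambda a(t)\Big\}.$$
Averaging over $t\in I_{j+1}$ gives
$$\int_{I_j}a\le18\int_{I_j\cup I_{j+1}}q+12\int_{I_{j+1}}a .$$
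Iterating, we find $C(T)\le c\,12^{T/\lambda}$. Together with \eqref{ST}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}] {\bf (a)} \emph{Part} (1). By scaling let $\kappa=1$. For compact $M$, apply Proposition \ref{P} with $\alpha=\frac12$. Otherwise we localize by a conformal change, in the spirit of \cite{CW,WW}.

Fix $x$ and $n\ge1$. Embed a compact smooth domain containing $B(x,n+3)$ in a closed manifold $M_n$, and extend $g,\nn',Z$ from $B(x,n+2)$ to $M_n$, keeping $\nn'$ metric. Take a smooth $\varphi:M_n\to[\vv,1]$ with $|\nn\varphi|\le1$, $\varphi=1$ on $B(x,n)$ and $\varphi=\vv$ outside $B(x,n+2)$. Consider the metric $\varphi^{-2}g$, the drift $\varphi^2Z$, and the connection $\nn'-\d\log\varphi\otimes I$, which preserves the new metric. In that metric, the norms of the torsion, the curvature and the drift are at most
$$\varphi|\Tor'|+c|\nn\varphi|,\qquad\varphi^2|\Rm'|,\qquad\varphi|Z| .$$
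For small $\vv$ these are bounded by $c(d)$. So the required inequality holds on $M_n$, with a constant independent of $n$.

The diffusions on $M$ and $M_n$, and their lifts, agree until the exit time $\sigma_n$ from $B(x,n)$. It remains to show that $\P(\sigma_n\le T)\to0$. Consider first the diffusion on $M_n$ without drift, and let $\rho$ be the distance on $M_n$. By \eqref{FI}, $\EE\rho(X_0,X_t)\le\int_0^tI(s)^{1/2}\d s\le c\sqrt t$ for small $t$. The Markov property then gives $\EE\rho(X_0,X_t)\le c_T$ for $t\le T$, uniformly in $n$ and $X_0$. Hence
$$\P(\sigma_n\le T)\le\P\big(\rho(x,X_T)\ge\tfrac n2\big)+\P\big(\sigma_n\le T,\ \rho(X_{\sigma_n},X_T)\ge\tfrac n2\big)\le4c_T/n .$$
Since $\EE R^2\le\e^{cT}$, this probability tends to $0$ with the drift as well. Thus the diffusion on $M$ is non-explosive. As $F$ and $\dot DF$ are bounded, we may let $n\to\infty$ in the inequality.

{\bf (b)} \emph{Part} (2). Here $c$ depends on $d,p,r,\Lambda$. Choose finitely many of the given charts with overlap at most $c$, and smooth functions $\chi_a$ supported in them with $\sum\chi_a^2=1$ and $|\nn\chi_a|\le c$. Let $e^a_i=g^{-1/2}\pp_i$ be the orthonormal frame of the $a$-th chart. Then
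$$Jw=\big(\chi_a\<w,e_i^a\>\big)_{a,i}$$
embeds $TM$ isometrically in a trivial Euclidean bundle, and $\|\nn J\|_{L^p}\le c$ on every chart.

By Morrey's inequality, the projection $\Pi=JJ^*$ varies by at most $\frac1{10}$ in operator norm on balls of radius $1/c$. Take a partition of unity $(\chi'_j)$ subordinate to such balls, with centers $y_j$ and $\sum|\nn\chi_j'|\le c$. The symmetric matrix $\sum\chi_j'\Pi(y_j)$ is within $\frac1{10}$ of $\Pi$. Its spectral projection $\Pi'$ for $(\frac12,\infty)$ is smooth and satisfies $\|\Pi'-\Pi\|\le\frac15$ and $\|\nn\Pi'\|\le c$. Thus $J'=\Pi'J(J^*\Pi'J)^{-1/2}$ is an isometry from $TM$ onto the range of $\Pi'$.

The metric connection $\nn'Y=J'^*\d(J'Y)$ has curvature $J'^*(\d\Pi'\wedge\d\Pi')J'$, and $\nn'-\nn=J'^*\nn J'$. Hence $|\Rm'|\le c$, and $\|b\|_{L^p}\le c$ on every chart.

The charts also give the Nash inequality $\|f\|_2^{2+4/d}\le c(\|\nn f\|_2^2+\|f\|_2^2)\|f\|_1^{4/d}$. This implies $p_t(x,y)\le ct^{-d/2}\e^{-\rho(x,y)^2/(5t)}$ for $t\le1$, see \cite[Chapter 4]{SC}. A ball of radius $k\ge1$ is covered by $\e^{ck}$ charts, so
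$$P_t(b^4)\le\big(P_t(b^p)\big)^{4/p}\le ct^{-2d/p}=ct^{4\alpha-2},\qquad t\le1 .$$
Thus \eqref{H} holds with some $\kappa=\kappa(d,p,r,\Lambda)$, and \eqref{WP} follows.

Finally, Anderson and Cheeger \cite{AC} proved that if $\Ric\ge-K$ and ${\rm inj}(M)\ge i_0$, then for each $p\in(d,\infty)$ there are harmonic charts as in (2), with $r,\Lambda$ depending only on $d,p,K,i_0$. Taking $p$ large gives the last assertion.

{\bf (c)} \emph{Part} (3). Taking products with a flat torus, we may assume $d=2$. On $(\R/2\pi\mathbb Z)^2$ let
$$g_n=\e^{2u}(\d x_1^2+\d x_2^2),\qquad u=\frac an\sin(nx_1)\sin(nx_2),\qquad a=\log n .$$
Then $u\to0$ in $C^\beta$ for all $\beta<1$. In the frame $\e^{-u}\pp_i$, suitably oriented, a vector field $Y$ is a complex function $\psi$, and
$$\int|\nn Y|^2\d{\rm vol}=\int|\nn\psi-{\rm i}\omega\psi|^2\d x,\qquad \omega=(-\pp_2u,\pp_1u).$$

Consider a period square of side $2\pi/n$ on whose boundary $u$ vanishes. Let a bar denote the mean over this square and $\|\cdot\|$ the normalized $L^2$-norm, and put $E=\|\nn\psi-{\rm i}\omega\psi\|$. We have $|\omega|\le a$ and $\overline{|\omega|^2}=a^2/2$, and Stokes' formula gives $\overline{\omega\cdot\nn\psi}=0$. Hence $\big|\overline{|\omega|^2\psi}\big|\le aE$, and so $|\bar\psi|\le2E/a+2\|\psi-\bar\psi\|$. The Poincar\'e inequality on the square gives $\|\psi-\bar\psi\|\le\frac cn(E+a\|\psi\|)$. Thus $\|\psi\|\le3E/a$ for large $n$. Summing over the squares, we obtain $\nn^*\nn\ge\lambda_n:=(\log n)^2/10$ on vector fields.

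Let $f=\cos x_1$ and $F=\int_0^Tf(X_t)\d t$. Using Riemann sums, the Poincar\'e inequality extends to $F$, with $\dot D_sF=\int_s^TU_t^{-1}\nn f(X_t)\d t$. Average over the starting point with respect to the normalized volume $\mu_n$. Then
\begin{align*}
\int\EE|\dot D_sF|^2\d\mu_n&=2\iint_{s<t<t'<T}\big\<\nn f,\e^{-(t'-t)\nn^*\nn}\nn f\big\>_{L^2(\mu_n)}\d t\,\d t'\\
&\le cT/\lambda_n\to0 .
\end{align*}
On the other hand, $X$ is a time change of the flat Brownian motion whose speed tends uniformly to $1$. So $\int\Var(F)\d\mu_n$ tends to its flat value, which is positive. Therefore $C_{g_n}(T)\to\infty$.
\end{proof}

\section{Extension to manifolds with boundary}

In this section $M$ is compact, $\pp M\ne\emptyset$ and $Z=0$. Constants may depend on $M$, $x$ and $T$, except the one in Theorem \ref{T2}(2). The curvature of the double contains $\II$ times the surface measure of $\pp M$. Smooth approximations of the double therefore have unbounded Ricci curvature in general, but Theorem \ref{T1}(1) applies to them uniformly.

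In normal coordinates $(r,y)$ around $\pp M$, the metric of $\hat M$ is $g_0=\d r^2+h_{|r|}$, where $(h_r)_{r\ge0}$ is a smooth family of metrics on $\pp M$. Fix a smooth even $\sigma\ge0$ with $\sigma(r)=|r|$ for $|r|\ge1$. For small $\vv>0$ put $\sigma_\vv(r)=\vv\sigma(r/\vv)$, and let $g_\vv=\d r^2+h_{\sigma_\vv(r)}$ on the strip $\{|r|\le\vv\}$ and $g_\vv=g_0$ elsewhere.

Fix also a smooth metric $g_*$ on $\hat M$ equal to $\d r^2+h_0$ near $\pp M$, with Levi-Civita connection $\nn^{g_*}$. Let $\iota_\vv:(T\hat M,g_*)\to(T\hat M,g_\vv)$ be the positive symmetric isometry, and write
$$\iota_\vv^{-1}\nn^{g_\vv}\iota_\vv=\nn^{g_*}+\Gamma_\vv .$$
The $g_\vv$ are uniformly Lipschitz, so the $\Gamma_\vv$ are uniformly bounded. Hence the $g_\vv$-metric connections $\nn'=\iota_\vv\nn^{g_*}\iota_\vv^{-1}$ have uniformly bounded torsion and curvature. We attach the objects of Section 2 to $(g_\vv,\nn')$.

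Let $X^\vv$ be the Brownian motion of $g_\vv$, and $U^*$ its $\nn^{g_*}$-horizontal lift. Its Levi-Civita lift is $U^\vv=\iota_\vv U^*O$, where
\begin{equation}\label{OO}
\d O_t=-(U_t^*)^{-1}\Gamma_\vv(\circ\,\d X^\vv_t)\,U_t^*O_t,\qquad O_0=I .
\end{equation}
The It\^o form of \eqref{OO} involves only $\Gamma_\vv$ and its divergence, and we claim that the divergence is also uniformly bounded. Only $\pp_r\{\Gamma_\vv(\pp_r)\}$ needs to be checked. Near $\pp M$ we have $\iota_\vv=j(\sigma_\vv(r),y)$ with $j$ smooth and $j(0,y)=I$. On $T\pp M$,
$$\Gamma_\vv(\pp_r)=\sigma_\vv'\,\big\{j^{-1}\pp_sj+\tfrac12j^{-1}h_s^{-1}(\pp_sh_s)j\big\}\big|_{s=\sigma_\vv(r)} .$$
The expression in braces is skew for all $s$ and symmetric at $s=0$, so it is ${\rm O}(s)$. Since $\sigma_\vv''\sigma_\vv$ is bounded, the claim follows.

For $\vv=0$ we use the It\^o form of \eqref{OO}, with its bounded coefficients computed off $\pp M$. This defines $\hat U=U^0$ along $\hat X=X^0$. Away from $\pp M$ it evolves by the usual parallel transport.

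\begin{lem}\label{L4} As $\vv\to0$, the processes $(X^\vv,U^\vv,W,\theta,Q,A)$ converge jointly in law. The limit has first components $(\hat X,\hat U)$ and is a measurable function of $\hat X$. Moreover, $\sup_\vv\EE\e^{q|A_T|}<\infty$ for all $q>0$.
\end{lem}

\begin{proof} Let $k={\rm tr}(h_s^{-1}\pp_sh_s)|_{s=0}$ and $u_\vv=\chi(r)\sigma_\vv(r)k(y)$, where $\chi$ is a fixed cut-off equal to $1$ near $0$. Since $\Scal_{g_\vv}=-\sigma_\vv''k+{\rm O}(1)$, the functions $\Scal_{g_\vv}+\Delta_{g_\vv}u_\vv$ are uniformly bounded. By It\^o's formula, $\tilde A_t=A_t+\frac14u_\vv(X_t^\vv)$ has uniformly bounded drift and diffusion coefficients. This gives the moment bound.

The process $(X^\vv,U^*,O,W,\tilde A)$ solves an It\^o equation with uniformly bounded coefficients, so its laws are tight. Outside $\{|r|\le\vv\}$ the coefficients are smooth and independent of $\vv$. Near $\pp M$, $r(X^\vv)/\sqrt2$ is a Brownian motion with bounded drift. Hence the expected time spent in $\{|r|\le s\}$ is at most $cs$, uniformly in $\vv$. It follows that every limit point solves the martingale problem for $\vv=0$.

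The first component of this problem has continuous non-degenerate diffusion coefficients and bounded drift, so its law is unique \cite[Chapter 7]{SV}. The other components are determined by it: $U^*$ is its lift for a smooth connection, $O$ solves a linear equation, and $W,\tilde A$ are stochastic integrals. Finally, $\theta$ is the continuous lift of $O^{-1}$ to ${\rm Spin}(d)\subset\Cl$, and $Q$ solves a linear ordinary differential equation whose coefficients converge uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}] We prove (2) in steps (a) and (b), and (1) in steps (c)--(e).

{\bf (a)} \emph{The inequality.} Apply Theorem \ref{T1}(1) to $g_\vv$ and let $\vv\to0$. By Lemma \ref{L4}, the inequality in (2) holds for smooth cylindrical functions of $\hat X$, with the gradient \eqref{MG} built from $\hat U$. For $F\in\F C_T^\infty$, the function $f\circ\pi$ is Lipschitz, and it is smooth where no variable lies on $\pp M$. Since $\hat X_{t_i}\notin\pp M$ a.s., mollification approximates $F$ and its gradient in $L^2$. So the inequality holds for $F$.

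{\bf (b)} \emph{Closability.} By the same approximation, it suffices to treat smooth cylindrical functions of $\hat X$. Integrate \eqref{CO} over $[0,s]$ and take expectations. For $g_\vv$ this gives
\begin{equation}\label{IBP}
\EE\int_0^s\V_t(\dot DF)\Phi\,\d t=\EE[F\,\Xi_s],
\end{equation}
where
$$\Xi_s=\frac1{\sqrt2}\sum_i\Big(\int_0^sQ_te_iQ_t^{-1}\d W_t^i\Big)\Phi-s\,\Theta_T\Dir\one(X_T).$$
The integrands are $C^1$ in $t$, and $\Dir\one$ is bounded and independent of $\vv$ outside the strip. So Lemma \ref{L4} extends \eqref{IBP} to $\vv=0$, with $\Phi,\Xi_s\in L^2$ and $\Phi\ne0$ a.s.

Suppose that $F_n\to0$ in $L^2(\P)$ and $\dot DF_n\to Y$ in $L^2(\d t\times\P)$. Applying \eqref{IBP} to $GF_n$, we find $\EE[G\int_0^s\V_t(Y)\Phi\,\d t]=0$ for all $s$ and all smooth cylindrical $G$. All these variables are functions of $\hat X$, so $\V_t(Y)\Phi=0$ a.e. By \eqref{VV}, $|Y_t|\le c\int_t^T|Y_s|\d s$. Thus $Y=0$.

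{\bf (c)} \emph{Test functions for} (1). We return to $(X,U)$ given by \eqref{SDE}. The idea is that reflection leaves a trace in the error of the discrete quadratic variation, and \eqref{MG} does not see this trace.

Take $\varrho\in C^\infty(M)$ positive in the interior and equal to the distance to $\pp M$ near $\pp M$. Put
$$\varrho_t=\varrho(X_t),\quad n_t=U_t^{-1}\nn\varrho(X_t),\quad q_t=|\nn\varrho|^2(X_t),\quad m_t=U_t^{-1}\nn|\nn\varrho|^2(X_t).$$
Then
$$\d\varrho_t=\sqrt2\<n_t,\d W_t\>+\Delta\varrho(X_t)\d t+\d l_t,\qquad\d\<\varrho\>_t=2q_t\d t,\qquad\d\<\varrho,n\>_t=m_t\d t .$$
Since $|\nn\varrho|=1$ near $\pp M$, the processes $n,q,m$ are It\^o processes with bounded coefficients and no $\d l$ term.

Let $(s_k)$ be the uniform partition of $[T/2,T]$ with mesh $\lambda$, and write $\delta_k\xi=\xi_{s_{k+1}}-\xi_{s_k}$. Define
$$F_\lambda=\lambda^{-1/2}\sum_k\big\{(\delta_k\varrho)^2-2\lambda q_{s_k}\big\}\in\F C_T^\infty .$$
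For $s\in[s_k,s_{k+1})$ and $\xi\in\{\varrho,n,q,m\}$, set
$$Y^\xi_s=\lambda^{-1/2}(\xi_s-\xi_{s_k}),\qquad Y^0_s=\lambda^{-1/2}(\delta_k\varrho)\,n_{s_{k+1}},$$
and let these vanish for $s<T/2$. Let $s^+$ be the first partition point greater than $s$. By \eqref{MG} and It\^o's formula,
\begin{equation}\label{FL}
\begin{split}
F_\lambda&=2\int_0^T\big(Y_t^\varrho\,\d\varrho_t+Y_t^q\,\d t\big),\\
\dot D_sF_\lambda&=2Y^0_s+2\lambda^{-1/2}\sum_{s_k>s}\big\{\delta_k\varrho\,\delta_kn-\lambda m_{s_k}\big\}\\
&=2Y_s^0+2\int_{s^+}^T\big(Y_t^\varrho\,\d n_t+Y_t^n\,\d\varrho_t+Y_t^m\,\d t\big).
\end{split}
\end{equation}

{\bf (d)} \emph{The local time terms.} Let $w(t,r)=2\EE(\sqrt2\,W^1_t-r)^+$ for $r\ge0$. Then $\pp_tw=\pp_r^2w$, $w(0,\cdot)=0$, $\pp_rw(t,0)=-1$, $|\pp_rw|\le1$ and $0\le w\le c\sqrt t$. Also $\pp_r^2w$ is bounded for $r$ away from $0$. It\^o's formula for $w(s_{k+1}-t,\varrho_t)$ gives
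\begin{equation}\label{LT}
\delta_kl=w(\lambda,\varrho_{s_k})+\sqrt2\int_{s_k}^{s_{k+1}}\pp_rw(s_{k+1}-t,\varrho_t)\<n_t,\d W_t\>+{\rm O}(\lambda),
\end{equation}
with a deterministic bound on the error.

Write $\EE_k=\EE[\,\cdot\,|\F_{s_k}]$, $z_k=\varrho_{s_k}/\sqrt\lambda$ and $\omega_k=(1+z_k)^{-2}$. The conditional probability of reaching $\pp M$ during $[s_k,s_{k+1}]$ decays faster than any power of $\omega_k$. Together with \eqref{LT}, this shows that
\begin{equation}\label{LM}
\EE_k(\delta_kl)^p\le c_{p,j}\lambda^{p/2}\omega_k^{\,j},\qquad p,j\ge1 .
\end{equation}
In particular, the suprema of $|Y^\xi|$ and $|Y^0|$ over $[s_k,s_{k+1})$ have uniformly bounded conditional moments of every order. The Gaussian upper bound for the Neumann heat kernel gives $\EE_i\omega_k\le c(k-i)^{-1/2}$ for $k>i$. Hence
\begin{equation}\label{OM}\sum_{k\ge i}\EE_i\omega_k\le c\lambda^{-1/2}.\end{equation}

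Since $\varrho=0$ on $\pp M$, we have $\int_0^TY^\varrho\d l=-J_\lambda$, where $J_\lambda:=\sum_kz_k\delta_kl$. Let also $\zeta_k=\int_{s_k}^{s_{k+1}}Y^n\d l$. By \eqref{LM},
\begin{equation}\label{ZE}
\EE_k(z_k\delta_kl)^p+\EE_k|\zeta_k|^p\le c\lambda^{p/2}\omega_k^2,\qquad p=1,2 .
\end{equation}
Expanding the squares and using \eqref{OM}, we see that $J_\lambda$ and $\sum|\zeta_k|$ are bounded in $L^2$, and that $\sum\EE|\zeta_k|^2\to0$.

Next,
$$\sqrt\lambda\,\zeta_k=\delta_kn\,\delta_kl-\int_{s_k}^{s_{k+1}}(l_t-l_{s_k})\,\d n_t .$$
The last integral has conditional mean ${\rm O}(\lambda^{3/2})$. By \eqref{LT},
$$\EE_k[\delta_kn\,\delta_kl]=\EE_k\int_{s_k}^{s_{k+1}}\pp_rw(s_{k+1}-t,\varrho_t)\,m_t\,\d t+{\rm O}(\lambda^{3/2})={\rm O}(\lambda^{3/2}),$$
because $m$ vanishes near $\pp M$ and $\pp_rw={\rm O}(\lambda)$ elsewhere. Thus $|\EE_k\zeta_k|\le c\lambda$. Taking the geometric mean with \eqref{ZE}, we get $|\EE_k\zeta_k|\le c\lambda^{3/4}\omega_k$. So $\sum\EE|\EE_k\zeta_k|\to0$ by \eqref{OM}. The differences $\zeta_k-\EE_k\zeta_k$ are orthogonal. We conclude that $\int_{s^+}^TY^n\d l$ tends to $0$ in $L^1(\P)$ and stays bounded in $L^2(\P)$, uniformly in $s$.

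Finally, for small $\lambda$, \eqref{LT} gives $\EE_k\delta_kl\ge\sqrt\lambda/c$ when $z_k\in[1,2]$. The Neumann heat kernel is bounded below for times in $[T/2,T]$, so $\P(z_k\in[1,2])\ge\sqrt\lambda/c$. Therefore
\begin{equation}\label{JJ}\EE J_\lambda\ge1/c,\qquad J_\lambda=0\ \text{ on }\{l_T=l_{T/2}\}.\end{equation}

{\bf (e)} \emph{Conclusion.} Each of $Y^\varrho,Y^n,Y^q,Y^m,Y^0$ is bounded in $L^2(\d s\times\P)$, and its integral over any time interval is ${\rm O}(\sqrt\lambda)$ in $L^1(\P)$. Indeed, for $Y^\xi$, the contributions of the martingale part of $\xi$ on different intervals $[s_k,s_{k+1})$ are orthogonal and of size ${\rm O}(\lambda)$. The finite variation part contributes at most $c\sqrt\lambda(1+l_T)$. For $Y^0$, the partial sums of $(\delta_k\varrho)n_{s_k}+\delta_k\varrho\,\delta_kn$ are bounded in $L^1(\P)$.

Hence these five processes tend weakly to $0$ in $L^2(\d s\times\P)$. Multiplication by a bounded adapted process, and integration against $\d W$ or $\d t$, preserve weak convergence of adapted processes. By \eqref{FL} and step (d),
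$$F_\lambda+2J_\lambda\to0\ \text{ weakly in }L^2(\P),\qquad \dot DF_\lambda\to0\ \text{ weakly in }L^2(\d s\times\P).$$
Along a subsequence, $F_\lambda$ converges weakly to some $F_\infty$. By \eqref{JJ}, $F_\infty$ has negative mean and vanishes on an event of positive probability, so it is not constant. By Mazur's lemma, convex combinations of the pairs $(F_\lambda,\dot DF_\lambda)$ converge strongly to $(F_\infty,0)$. The corresponding functions belong to $\F C_T^\infty$, and after normalization they satisfy (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} S. Aida, K. D. Elworthy, \emph{Differential calculus on path and loop spaces I. Logarithmic Sobolev inequalities on path spaces,} C. R. Acad. Sci. Paris 321(1995), 97--102.

\bibitem{AC} M. T. Anderson, J. Cheeger, \emph{$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below,} J. Differential Geom. 35(1992), 265--281.

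\bibitem{CHL} M. Capitaine, E. P. Hsu, M. Ledoux, \emph{Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces,} Electron. Comm. Probab. 2(1997), 71--81.

\bibitem{CW} X. Chen, B. Wu, \emph{Functional inequality on path space over a non-compact Riemannian manifold,} J. Funct. Anal. 266(2014), 6753--6779.

\bibitem{CT} L.-J. Cheng, A. Thalmaier, \emph{Spectral gap on Riemannian path space over static and evolving manifolds,} arXiv:1611.02165.

\bibitem{CRW} R. R. Coifman, R. Rochberg, G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables,} Ann. of Math. 103(1976), 611--635.

\bibitem{D} B. K. Driver, \emph{A Cameron--Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold,} J. Funct. Anal. 110(1992), 272--376.

\bibitem{DT} B. K. Driver, A. Thalmaier, \emph{Heat equation derivative formulas for vector bundles,} J. Funct. Anal. 183(2001), 42--108.

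\bibitem{ELL} K. D. Elworthy, Y. Le Jan, X.-M. Li, \emph{On the Geometry of Diffusion Operators and Stochastic Flows,} Lecture Notes in Math. 1720, Springer, 1999.

\bibitem{F} S. Fang, \emph{In\'egalit\'e du type de Poincar\'e sur l'espace des chemins riemanniens,} C. R. Acad. Sci. Paris 318(1994), 257--260.

\bibitem{FW} S. Fang, B. Wu, \emph{Remarks on spectral gaps on the Riemannian path space,} arXiv:1508.07657.

\bibitem{HN} R. Haslhofer, A. Naber, \emph{Ricci curvature and Bochner formulas for martingales,} arXiv:1608.04371.

\bibitem{Hsu0} E. P. Hsu, \emph{Logarithmic Sobolev inequalities on path spaces over Riemannian manifolds,} Comm. Math. Phys. 189(1997), 9--16.

\bibitem{H1} E. P. Hsu, \emph{Multiplicative functional for the heat equation on manifolds with boundary,} Michigan Math. J. 50(2002), 351--367.

\bibitem{IK} M. Izumisawa, N. Kazamaki, \emph{Weighted norm inequalities for martingales,} T\^ohoku Math. J. 29(1977), 115--124.

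\bibitem{J} S. Janson, \emph{BMO and commutators of martingale transforms,} Ann. Inst. Fourier 31(1981), 265--270.

\bibitem{K} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO,} Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{LM} H. B. Lawson, M.-L. Michelsohn, \emph{Spin Geometry,} Princeton University Press, 1989.

\bibitem{N} A. Naber, \emph{Characterizations of bounded Ricci curvature on smooth and nonsmooth spaces,} arXiv:1306.6512.

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities,} Cambridge University Press, 2002.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes,} Springer, 1979.

\bibitem{W1} F.-Y. Wang, \emph{Weak Poincar\'e inequalities on path spaces,} Int. Math. Res. Not. 2004(2004), 90--108.

\bibitem{W11} F.-Y. Wang, \emph{Analysis on path spaces over Riemannian manifolds with boundary,} Comm. Math. Sci. 9(2011), 1203--1212; arXiv:1002.2887.

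\bibitem{WW} F.-Y. Wang, B. Wu, \emph{Pointwise characterizations of curvature and second fundamental form on Riemannian manifolds,} arXiv:1605.02447.

\bibitem{Z} L. Zambotti, \emph{Integration by parts on the law of the reflecting Brownian motion,} J. Funct. Anal. 223(2005), 147--178.

\end{thebibliography}
\end{document}
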